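\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\eigen{\overline{\lambda}}
\def\ubar{\overline{u}}
\def\M{\mathcal{M}}
\def\Jb{\overline{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Equality in the Brunn--Minkowski inequality]
{Equality in the Brunn--Minkowski inequality\\
for the principal eigenvalue of\\
fully nonlinear homogeneous elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta and Fragal\`a proved a Brunn--Minkowski inequality for the principal eigenvalue of convex homogeneous elliptic operators, on Lipschitz domains with a uniform exterior sphere condition, and left the equality case open. We extend the inequality to all open sets and determine the equality case among all bounded domains: the convex hulls must be homothetic, and each domain must have the same eigenvalue as its convex hull. The characterization holds under an Osgood condition on the gradient dependence of the operator. This condition covers the (possibly normalized) $p$-Laplacian and the minimal Pucci operator, and it is optimal in dimension $n\geq3$. We also obtain simplicity of the eigenvalue and log-concavity of the eigenfunction on every bounded convex domain.
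\end{abstract}

\maketitle

\section{Introduction}

The Brunn--Minkowski theorem consists of an inequality and a rigidity statement. If $K_0,K_1$ are convex bodies in $\R^n$ and $0<t<1$, then
\[
|(1-t)K_0+tK_1|^{1/n}\geq(1-t)|K_0|^{1/n}+t|K_1|^{1/n},
\]
and the two sides agree exactly when the bodies are homothetic. Convexity can be moved from the hypotheses to the conclusion: the inequality holds for bounded open sets, and equality forces them to be homothetic convex sets up to sets of measure zero; see \cite{Gar,Sch}.

For principal frequencies, the inequality is much better understood than its rigidity. For the Laplacian it is due to Brascamp and Lieb \cite{BL}, and Colesanti \cite{Col} characterized equality among convex bodies. The inequality was extended to the $p$-Laplacian in \cite{CCS}, to a Finsler Laplacian in \cite{WX}, and to classical solutions of a wide class of nonlinear equations in \cite{Sal}. More recently, equality has been characterized for the Ornstein--Uhlenbeck operator \cite{CFLS}, the Monge--Amp\`ere operator \cite{Le} and Hessian operators \cite{LMS}, in each case within classes of convex domains. A new proof for Schr\"odinger operators on non-convex domains is given in \cite{BCR}; it does not address equality.

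We consider, for $n\geq2$, the equation
\begin{equation}\label{f:pde}
F(\nabla u,D^2u)=\lambda|u|^\alpha u\qquad\text{in }\Omega\subset\R^n.
\end{equation}
Here $F\colon(\R^n\setminus\{0\})\times S^n\to\R$ is continuous, $S^n$ being the space of symmetric matrices, and satisfies:
\begin{itemize}
\item[(H1)] \emph{Homogeneity}: there is $\alpha>-1$ such that $F(s\xi,\mu X)=|s|^\alpha\mu F(\xi,X)$ for $s\neq0$ and $\mu\geq0$.
\item[(H2)] \emph{Uniform ellipticity}: there are $b\geq a>0$ such that, for $Y\geq0$,
\[
a|\xi|^\alpha\tr Y\leq F(\xi,X)-F(\xi,X+Y)\leq b|\xi|^\alpha\tr Y.
\]
\item[(H3)] \emph{Convexity}: $F(\xi,\cdot)$ is convex for every $\xi\ne0$.
\end{itemize}
Following \cite{BNV,BD1}, the principal eigenvalue of a nonempty open set is
\[
\eigen(\Omega):=\sup\{\lambda\ :\ \text{\eqref{f:pde} has a positive viscosity super-solution}\}.
\]
We write $\Omega_t:=(1-t)\Omega_0+t\Omega_1$, and we call a connected open set a \emph{domain}.

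Crasta and Fragal\`a \cite[Theorem~1]{CF} proved the Brunn--Minkowski inequality for $\eigen$ under (H1)--(H3), for bounded Lipschitz domains satisfying a uniform exterior sphere condition. They posed the characterization of equality as an open problem. To our knowledge it has remained open for this class of operators, even on convex domains. We first observe that the inequality needs no assumption on the sets. We use the convention $0^{-1/(\alpha+2)}=+\infty$.

\begin{theorem}[Brunn--Minkowski inequality]\label{t:BM}
Assume (H1)--(H3). For all nonempty open sets $\Omega_0,\Omega_1\subset\R^n$ and all $t\in(0,1)$,
\begin{equation}\label{f:BM}
\eigen(\Omega_t)^{-1/(\alpha+2)}\geq(1-t)\,\eigen(\Omega_0)^{-1/(\alpha+2)}+t\,\eigen(\Omega_1)^{-1/(\alpha+2)}.
\end{equation}
\end{theorem}

The equality case turns out to depend on how $F$ varies with $\xi$. By a \emph{modulus} we mean a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Every $F$ as above satisfies
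\begin{equation}\label{f:mod}
|F(\xi,X)-F(\xi',X)|\leq\omega(|\xi-\xi'|)\,\|X\|\qquad\text{for }|\xi|=|\xi'|=1
\end{equation}
with some modulus $\omega$. We shall require:
\begin{itemize}
\item[(H4)] \emph{Osgood condition}: \eqref{f:mod} holds with a modulus such that $\int_0^1\frac{ds}{\omega(s)}=+\infty$.
\end{itemize}
Our main result is the following.

\begin{theorem}[equality case]\label{t:eq}
Assume (H1)--(H4). Let $\Omega_0,\Omega_1$ be bounded domains with convex hulls $K_0,K_1$, and let $t\in(0,1)$. Equality holds in \eqref{f:BM} if and only if
\[
K_0\text{ and }K_1\text{ are homothetic},\qquad\eigen(\Omega_0)=\eigen(K_0),\qquad\eigen(\Omega_1)=\eigen(K_1).
\]
In this case $K_i\setminus\Omega_i$ has Lebesgue measure zero for $i=0,1$.

In particular, if each $\Omega_i$ is the interior of its closure (for instance, if it is Lipschitz), equality holds if and only if $\Omega_0$ and $\Omega_1$ are convex and homothetic.
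\end{theorem}

The assumptions on the sets are needed already for the Laplacian. Equality holds for a ball and the union of that ball with a small distant one, and for a slab and a half-slab. A punctured ball shows that $K_i\setminus\Omega_i$ can be nonempty. Neither (H3) nor (H4) can be dropped.

\begin{theorem}[sharpness]\label{t:sharp}
\begin{itemize}
\item[(i)] Let $n\geq3$ and let $\omega$ be any modulus with $\int_0^1ds/\omega(s)<\infty$; or let $n=2$ and $\omega(s)=s^\beta$ with $0<\beta<1$. There is an operator $F$, linear in $X$, satisfying (H1)--(H3) and \eqref{f:mod}, for which equality holds in \eqref{f:BM} for two bounded convex domains that are not homothetic.
\item[(ii)] For every $n\geq2$ there is an operator $F$ satisfying (H1), (H2) and (H4) for which \eqref{f:BM} fails for two rectangular boxes.
\end{itemize}
\end{theorem}

Thus rigidity is false under (H1)--(H3) alone, and for $n\geq3$ the Osgood condition is the exact threshold. We do not determine the exact threshold for $n=2$. Nor do we decide whether \eqref{f:BM} holds for the maximal Pucci operator, which violates (H3).

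\smallskip
As in \cite{Col,CF}, our starting point is the infimal convolution $w$ of the functions $-\log u_i$, where $u_i$ are eigenfunctions. We treat it by the method of Alvarez, Lasry and Lions \cite{ALL}. In the equality case one would like to compare $e^{-w}$ with an eigenfunction of $\Omega_t$ and apply a strong maximum principle. There are two obstacles. On irregular domains, the supremum of the quotient of these two functions might be reached only at the boundary. Moreover, we have no strong comparison principle at points where the gradient vanishes.

We overcome the first obstacle with two estimates. One is a universal upper bound for $D^2w$ in terms of $\nabla w$ (Proposition~\ref{p:conv}). Semiconcavity of $w$ with constants depending on smooth eigenfunctions appears in \cite{BCR}; our bound uses no regularity. The other is a doubling inequality at contact points, which comes from the Minkowski structure. Together they keep contact points with bounded gradient away from the boundary (Proposition~\ref{p:contact}). For the second obstacle, we show that contact propagates under simultaneous translations of the two points realizing the convolution, as long as the gradient does not vanish. The function $w$ is locally convex on the resulting region, and this allows us to go around the critical set.

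\smallskip
The same proof gives a companion result.

\begin{theorem}[simplicity and log-concavity]\label{t:log}
Assume (H1)--(H4), and let $\Omega$ be a bounded convex domain. For $\lambda=\eigen(\Omega)$, equation \eqref{f:pde} has a positive viscosity solution, which is unique up to a constant factor even if no boundary condition is imposed. This solution is log-concave and vanishes continuously on $\partial\Omega$.
\end{theorem}

In \cite[Theorem~2]{CF}, for $F$ of class $C^2$ under a reinforced form of (H3), log-concavity is proved for all positive eigenfunctions if $\Omega$ is smooth and strongly convex, and for one of them if $\Omega$ is only convex. For simplicity results on smooth domains see \cite{BD3,CFK}.

\begin{example}
The following operators satisfy (H1)--(H4) with a linear modulus. Here $p>1$ and $\hat\xi=\xi/|\xi|$.
\begin{itemize}
\item \emph{The $p$-Laplacian}: $F=-|\xi|^{p-2}\big(\tr X+(p-2)\langle X\hat\xi,\hat\xi\rangle\big)$, with $\alpha=p-2$.
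\item \emph{The normalized $p$-Laplacian}: $F=-\frac1p\big(\tr X+(p-2)\langle X\hat\xi,\hat\xi\rangle\big)$, with $\alpha=0$.
\item \emph{The minimal Pucci operator}: $F=-\M^-(X)$, with $\alpha=0$, where
\[
\M^-(X):=a\tr X^+-b\tr X^-.
\]
\end{itemize}
\end{example}

The paper is arranged as follows:
\begin{itemize}
\item[--] Section~\ref{s:prel} collects the tools on viscosity solutions and infimal convolutions;
\item[--] Section~\ref{s:exist} constructs eigenfunctions on arbitrary bounded domains;
\item[--] Section~\ref{s:contact} studies contact points;
\item[--] Section~\ref{s:proofs} contains the proofs of Theorems~\ref{t:BM}--\ref{t:log}.
\end{itemize}

\section{Preliminary results}\label{s:prel}

Conditions (H1) and (H2) are assumed throughout. We set
\[
\gamma:=\frac{\alpha+2}{\alpha+1}>1,\qquad \M^+(X):=-\M^-(-X),\qquad t_0:=1-t,\qquad t_1:=t.
\]

\subsection{Viscosity solutions and maximum principle}

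The jets $J^{2,\pm}$ and their closures $\Jb^{2,\pm}$ are those of \cite{CIL}, and $D^-$ is the first order subdifferential. They are empty at points where the function is infinite. For nonnegative functions, the definition of Birindelli and Demengel reads as follows.

\begin{definition}
Let $\lambda\geq0$. An upper semicontinuous function $u\geq0$ is a \emph{$\lambda$-sub-solution} if $F(\xi,X)\leq\lambda u(x)^{\alpha+1}$ for all $(\xi,X)\in J^{2,+}u(x)$ with $\xi\neq0$.

A lower semicontinuous function $U>0$ is a \emph{$\lambda$-super-solution} if $F(\xi,X)\geq\lambda U(x)^{\alpha+1}$ for all $(\xi,X)\in J^{2,-}U(x)$ with $\xi\ne0$ and if, in case $\lambda>0$, it is not constant on any ball. A \emph{$\lambda$-solution} is a function with both properties.
\end{definition}

These notions are invariant under multiplication by positive constants. The eigenvalue is translation invariant, decreases under inclusion, and satisfies $\eigen(s\Omega)=s^{-\alpha-2}\eigen(\Omega)$ for $s>0$. It is the infimum of the eigenvalues of the connected components of $\Omega$.

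We use the following existence theorem \cite[Theorem~5.5]{BD1}, \cite[Theorem~8]{BD2}: if $\Omega$ is a smooth bounded domain, then $0<\eigen(\Omega)<\infty$, and there is an \emph{eigenfunction}, that is, a $\eigen(\Omega)$-solution in $C(\overline\Omega)$ vanishing on $\partial\Omega$. Its extension by zero is a sub-solution in $\R^n$, because superjets at zeros of a nonnegative function have $\xi=0$.

As in \cite{CF}, we pass to logarithms. Set
\[
H(\xi,A):=F(\xi,\xi\otimes\xi-A).
\]
Then $u$ is a $\lambda$-sub-solution if and only if $H(\xi,A)\leq\lambda$ on $\Jb^{2,-}(-\log u)$ whenever $\xi\neq0$. If $U$ is a $\lambda$-super-solution, then $H(\xi,A)\geq\lambda$ on $\Jb^{2,+}(-\log U)$ whenever $\xi\ne0$. By (H2),
\begin{equation}\label{f:ell}
|\xi|^\alpha\M^-(Y)\leq H(\xi,A+Y)-H(\xi,A)\leq|\xi|^\alpha\M^+(Y)\qquad\text{for all }Y\in S^n.
\end{equation}
Under (H3), $H$ is convex in $A$. We apply the theorem on sums \cite[Theorem~3.2]{CIL} also to functions taking the value $+\infty$; this is justified by truncating them.

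The next two lemmas are variants of arguments in \cite{BD1}. Fix $q>\max\{2,\gamma\}$.

\begin{lemma}\label{l:flat}
If $U$ is a $\lambda$-super-solution with $\lambda>0$, and $j>0$, then $U+j|\cdot-y|^q$ does not have a local minimum at $y$.
\end{lemma}

\begin{proof}
Suppose it does. Let $x_z$ minimize $U+2j|\cdot-z|^q$ on a fixed small closed ball centered at $y$. Then $x_z\to y$ as $z\to y$. If $x_z\neq z$, the equation gives $\lambda U(x_z)^{\alpha+1}\leq C|x_z-z|^{q(\alpha+1)-\alpha-2}$, which is impossible for $z$ close to $y$. Hence $U(z)\leq U(x)+2j|x-z|^q$ for all $x,z$ near $y$. So $U$ is constant near $y$, a contradiction.
\end{proof}

\begin{lemma}\label{l:max}
Let $u$ be a $\mu$-sub-solution and $U$ a $\lambda$-super-solution, with $\lambda>0$, in a neighborhood of the closure of a bounded open set $O$. Let $\theta\in[\frac12,1]$, and assume that
\[
\max_{\overline O}\,u/U^\theta>\max_{\partial O}\,u/U^\theta.
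\]
Then there are a maximum point $y\in O$, points $x_j\to y$ and vectors $\xi_j\in D^-(-\log u)(x_j)$ such that
\begin{equation}\label{f:theta}
a(1-\theta)|\xi_j|^{\alpha+2}\leq\mu-\theta^{\alpha+1}\lambda.
\end{equation}
In particular, $\lambda\leq\mu$ if $\theta=1$. Consequently, $\eigen(\Omega)\leq\mu$ whenever there is a nonzero $\mu$-sub-solution with compact support in $\Omega$.
\end{lemma}

\begin{proof}
Let $w=-\log u$ and $V=-\log U$. Let $(x_j,x_j')$ minimize $w(x)-\theta V(x')+j|x-x'|^q$ on $\overline O\times\overline O$. Along a subsequence, both points converge to a maximum point $y\in O$ of $u/U^\theta$. By Lemma~\ref{l:flat}, $x_j\neq x_j'$ for large $j$. The theorem on sums gives $\xi_j\in D^-w(x_j)\setminus\{0\}$ and matrices $B\leq A$ with $(\xi_j,A)\in\Jb^{2,-}w(x_j)$ and $(\xi_j,B)\in\Jb^{2,+}(\theta V)(x_j')$. Therefore
\[
\theta^{\alpha+1}\lambda\leq F(\xi_j,\theta^{-1}\xi_j\otimes\xi_j-B)\leq H(\xi_j,A)-a(\theta^{-1}-1)|\xi_j|^{\alpha+2}.
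\]
Since $H(\xi_j,A)\leq\mu$, this implies \eqref{f:theta}. For the last assertion, take $\theta=1$ and $\operatorname{supp}u\subset O\Subset\Omega$.
\end{proof}

\subsection{Harnack estimates}

We use the $L^\e$ estimate of Imbert and Silvestre in the following form. The case $\sigma=\frac12$ is \cite[Theorem~5.1]{IS} after scaling, and the general case follows by applying that theorem along finite chains of balls.

\begin{theorem}[\cite{IS}]\label{t:IS}
Given $\sigma\in(0,1)$ and $N\geq0$, there are $C,\e_0>0$ with the following property. Let $z\geq0$ be lower semicontinuous in $B_1$, let $\delta>0$, and suppose that $\M^-(X)\leq N|\xi|$ for all subjets $(\xi,X)$ of $z$ with $|\xi|\geq\delta$. Then
\[
\big|\{z>s\,(z(0)+\delta)\}\cap B_\sigma\big|\leq Cs^{-\e_0}\qquad\text{for all }s>0.
\]
\end{theorem}

The next two lemmas follow by the usual Krylov--Safonov arguments (see \cite{CC}). Their constants depend only on $n,\alpha,a,b$ and the parameters $\sigma,\tau$.

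\begin{lemma}\label{l:dens}
Let $\sigma,\tau\in(0,1)$, $r\in(0,1]$ and $m\in[0,1]$. If $u$ is a $2$-sub-solution in $B_r$ with $u(0)=1$ and $u\leq1+m$, then
\[
\big|\{u<1-C(m+r^\gamma)\}\cap B_{\sigma r}\big|\leq\tau|B_{\sigma r}|.
\]
\end{lemma}

\begin{proof}
The subjets of $z(x)=1+m-u(rx)$ with $\xi\neq0$ satisfy $|\xi|^\alpha\M^-(X)\leq Cr^{\alpha+2}$. Thus $\M^-(X)\leq C|\xi|$ when $|\xi|\geq r^\gamma$. Apply Theorem~\ref{t:IS} with $\delta=r^\gamma$.
\end{proof}

\begin{lemma}\label{l:harnack}
Let $\sigma\in(0,1)$, $r\in(0,1]$, $m\geq0$ and $\lambda\leq2$. If $U$ is a $\lambda$-solution in $B_r$ with $U(0)=1$ and $U\geq1-m$, then $U\leq1+C(m+r^\gamma)$ in $B_{\sigma r}$.
\end{lemma}

\begin{proof}
Since $U>0$, we may assume $m\leq1$. Put $z(x)=U(rx)-1+m$, $\delta=m+r^\gamma$ and $\sigma'=(1+\sigma)/2$. Theorem~\ref{t:IS} gives
\begin{equation}\label{f:Le}
|\{z>s\delta\}\cap B_{\sigma'}|\leq Cs^{-\e_0}.
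\end{equation}
Let $y$ maximize $(\sigma'-|x|)^{n/\e_0}z(x)$ on $\overline B_{\sigma'}$, and set $d=\sigma'-|y|$ and $S=z(y)$. It suffices to prove $d^{n/\e_0}S\leq C\delta$. We may therefore assume $d>0$ and $S\geq\delta$, so that $S\leq U(ry)$ and $r^\gamma U(ry)\leq2S$.

For small $\kappa>0$ we have $z\leq(1+C\kappa)S$ in $B_{\kappa d}(y)$. Apply Lemma~\ref{l:dens} to $U/U(ry)$ in $B_{r\kappa d}(ry)$. On half of $B_{\kappa d/2}(y)$ we get
\[
z\geq S-C\big(\kappa S+(\kappa r)^\gamma U(ry)\big)>S/2,
\]
provided $\kappa$ is a small enough constant. By \eqref{f:Le}, $d^n\leq C(S/\delta)^{-\e_0}$, as required.
\end{proof}

For $m=1$, Lemma~\ref{l:harnack} is the Harnack inequality.

\subsection{Infimal convolutions}

Given upper semicontinuous functions $u_0,u_1\geq0$ on $\R^n$ with compact support, we write
\begin{equation}\label{f:conv}
\begin{gathered}
\ubar(x):=\max\big\{u_0(x_0)^{t_0}u_1(x_1)^{t_1}\ :\ t_0x_0+t_1x_1=x\big\},\\
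v_i:=-\log u_i,\qquad w:=-\log\ubar.
\end{gathered}
\end{equation}
The function $\ubar$ is upper semicontinuous with compact support, and $w$ is the weighted infimal convolution of $v_0$ and $v_1$. The first assertion below is the main step in \cite{CF}. The second comes from testing the same matrix inequality in two further directions.

\begin{proposition}\label{p:conv}
Assume (H3). If $u_0,u_1$ are $\mu$-sub-solutions in $\R^n$ with compact support, then so is $\ubar$. Moreover, every $(\xi,A)\in J^{2,-}w(x)$ with $\xi\neq0$ satisfies
\begin{equation}\label{f:semi}
A\leq\frac{b|\xi|^2+\mu|\xi|^{-\alpha}}{4a\,t_0t_1}\,I.
\end{equation}
\end{proposition}

\begin{proof}
Let $(x_0,x_1)$ realize the maximum in \eqref{f:conv}. Let $\varphi$ touch $w$ from below at $x$, with gradient $\xi$ and Hessian $A$. The function $t_0v_0(y_0)+t_1v_1(y_1)-\varphi(t_0y_0+t_1y_1)$ has a local minimum at $(x_0,x_1)$. By the theorem on sums, for every $\e>0$ there are $(\xi,A_i)\in\Jb^{2,-}v_i(x_i)$ such that
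\[
\langle(A-\e A^2)h,h\rangle\leq t_0\langle A_0h_0,h_0\rangle+t_1\langle A_1h_1,h_1\rangle\qquad\text{whenever }h=t_0h_0+t_1h_1.
\]
Taking $h_0=h_1$ and using convexity, we get $H(\xi,A-\e A^2)\leq H(\xi,t_0A_0+t_1A_1)\leq\mu$.

Now exchange the weights and set $P:=t_1A_0+t_0A_1$. The choice $(h_0,h_1)=(t_1k,-t_0k)$ gives $P\geq0$. The choice $h_i=h/(2t_i)$ gives $A-\e A^2\leq P/(4t_0t_1)$. By convexity and (H2),
\[
\mu\geq H(\xi,P)\geq|\xi|^\alpha\big(a\tr P-b|\xi|^2\big).
\]
Letting $\e\to0$ proves both assertions.
\end{proof}

\section{Existence of eigenfunctions on arbitrary domains}\label{s:exist}

We proceed by exhaustion, as in \cite{BNV}. We say that $u^k$ \emph{hypo-converges} to $u$ if, for every $x$, we have $\limsup u^k(x^k)\leq u(x)$ for all sequences $x^k\to x$, and $u^k(x^k)\to u(x)$ for at least one of them. This is $\Gamma$-convergence of $-u^k$. Every uniformly bounded sequence has a hypo-convergent subsequence, and the limit is upper semicontinuous \cite{DM}.

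\begin{proposition}\label{p:exist}
Let $\Omega$ be a domain, and let $\Omega^k\Subset\Omega^{k+1}$ be smooth bounded domains with union $\Omega$. Let $u^k$ be an eigenfunction of $\Omega^k$ with maximum $1$, extended by zero.
\begin{itemize}
\item[(i)] We have $\eigen(\Omega^k)\downarrow\eigen(\Omega)$. If $\Omega$ is bounded, then $\eigen(\Omega)>0$ and there is a $\eigen(\Omega)$-solution in $\Omega$.
\item[(ii)] If $\Omega$ is bounded, a subsequence of $u^k$ hypo-converges to a $\eigen(\Omega)$-sub-solution $u$ in $\R^n$. It satisfies $0\leq u\leq1$ and $\liminf u^k(x)>0$ for $x\in\Omega$, so $u>0$ in $\Omega$. The set $\Omega$ has density $1$ at every point of $\{u>0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
After a dilation we may assume $\eigen(\Omega^1)\leq2$.

(i) Let $\lambda=\lim\eigen(\Omega^k)\geq\eigen(\Omega)\geq0$. If $\Omega$ is bounded, it lies in a ball, so $\eigen(\Omega)>0$. There is nothing to prove if $\lambda=0$, so assume $\lambda>0$.

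Fix $x_*\in\Omega^1$. By the Harnack inequality, the functions $u^k/u^k(x_*)$ are locally bounded above and away from zero. They are locally equicontinuous by the H\"older estimate \cite[Theorem~1.1]{IS}. A subsequence converges locally uniformly to some $U>0$, which satisfies both viscosity inequalities for $\xi\ne0$.

Suppose that $U$ is constant near a point $y$. Then $u^k/u^k(x_*)+|\cdot-y|^q$ has local minimum points $y^k\to y$, and $y^k\neq y$ by Lemma~\ref{l:flat}. The equation at $y^k$ gives $\lambda U(y)^{\alpha+1}\leq0$ in the limit, which is false. So $U$ is a $\lambda$-solution, and $\eigen(\Omega)\geq\lambda$.

(ii) The hypo-limit is a sub-solution by the usual stability argument. By Lemma~\ref{l:dens} at a maximum point, the sets $\{u^k\geq\frac12\}\subset\Omega$ have measure bounded away from zero. Since $|\Omega|<\infty$, they all meet a fixed compact subset of $\Omega$. The Harnack inequality then gives $\liminf u^k(x)>0$ for all $x\in\Omega$.

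Finally, let $u(x)>0$ and choose $x^k\to x$ with $u^k(x^k)\to u(x)$. Given $\tau>0$, fix $m>0$ so small that $Cm<\frac12$, where $C$ is the constant of Lemma~\ref{l:dens} with $\sigma=\frac12$. For each sufficiently small $r$, we have $u^k\leq(1+m)u^k(x^k)$ in $B_r(x^k)$ for large $k$. That lemma gives $|B_{r/2}(x^k)\setminus\Omega|\leq\tau|B_{r/2}|$. Letting $k\to\infty$ yields the density statement.
\end{proof}

\section{Contact points}\label{s:contact}

In this section we assume (H3) and work in the following setting, with the notation \eqref{f:conv}:
\begin{itemize}
\item[(C)] $u_0,u_1$ are $2$-sub-solutions in $\R^n$ with compact support; $U$ is a $\lambda$-solution in an open set $O$, with $0<\lambda\leq2$; $\theta\in[\frac12,1]$; and
\[
\ubar\leq U^\theta\ \text{ in }O,\qquad\ubar=0\ \text{ outside }O.
\]
\end{itemize}
A \emph{contact point} is a point $y\in O$ where $\ubar(y)=U(y)^\theta$. We set $V:=-\log U$ and define the \emph{slope}
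\[
\slope(y):=\lim_{r\to0}\ \inf\big\{|\xi|\ :\ \xi\in D^-w(x),\ |x-y|<r\big\}.
\]
The slope is lower semicontinuous, and it is finite wherever $w$ is locally Lipschitz.

\subsection{An interior estimate}

\begin{proposition}\label{p:contact}
Assume (C), and let $y$ be a contact point.
\begin{itemize}
\item[(i)] The function $w$ is Lipschitz near $y$.
\item[(ii)] If $\slope(y)\leq R$, then $B_{r_0}(y)\subset O$, where $r_0>0$ depends only on $R,t,n,\alpha,a,b$.
\item[(iii)] If $\slope(y)=0$, then $U$ is differentiable at $y$ and $\nabla U(y)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
After translating and multiplying by constants, we may assume $y=0$ and $u_0(0)=u_1(0)=U(0)=1$. Set $m(r)=\sup_{B_r}|U-1|$. Call $r$ \emph{admissible} if
\[
r\leq\eta,\qquad B_r\subset O,\qquad m(r)\leq\eta.
\]
The constants $C$ below depend only on $t,n,\alpha,a,b$, and $\eta>0$ is chosen small in terms of them. The admissible radii form an interval $(0,r^*]$. In Steps 1--3, $r$ is admissible and $m=m(r)$.

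\smallskip
\emph{Step 1: a doubling inequality.}
If $|x|<r/t_i$, then $u_i(x)^{t_i}\leq\ubar(t_ix)\leq1+m$. Hence $u_i\leq1+Cm$ in $B_{r/t_i}$. Fix $x\in B_{3r/2}$, and for $k\in B_{r/8}$ put
\[
x_0=\frac{x/2+k}{t_0},\qquad x_1=\frac{x/2-k}{t_1}.
\]
Then $t_0x_0+t_1x_1=x$ and $|x_i|<7r/(8t_i)$. Apply Lemma~\ref{l:dens} in $B_{r/t_i}$, with $\sigma=\frac78$ and $\tau=7^{-n}/3$. For each $i$, the inequality $u_i(x_i)\geq1-C(m+r)$ fails for at most one third of the points $k\in B_{r/8}$, in measure. So both inequalities hold for some $k$, and
\begin{equation}\label{f:lower}
\ubar\geq1-C(m+r)\qquad\text{in }B_{3r/2}.
\end{equation}
For small $\eta$ the right-hand side is positive. Thus $B_{3r/2}\subset O$, and $U\geq\ubar^{1/\theta}\geq1-C(m+r)$ in this ball. By Lemma~\ref{l:harnack},
\begin{equation}\label{f:doub}
B_{3r/2}\subset O,\qquad m(5r/4)\leq C\big(m(r)+r\big).
\end{equation}

\smallskip
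\emph{Step 2: a Lipschitz bound.}
By \eqref{f:semi}, for every $\e\in(0,1]$ there is $N_\e$ such that
\begin{equation}\label{f:Ne}
A\leq N_\e|\xi|^2I\qquad\text{for all subjets $(\xi,A)$ of $w$ with }|\xi|\geq\e.
\end{equation}
By \eqref{f:lower} and $\ubar\leq U^\theta$, we have $\osc_{B_r}w\leq C_1(m+r)$. Set
\[
L:=(4C_1+2)(1+m/r),\qquad\psi(s):=Ls-N_1L^2s^2.
\]
For small $\eta$ we have $N_1Lr\leq\frac12$. Hence $1\leq L/2\leq\psi'\leq L$ on $[0,r/2]$, and $\psi(r/2)>\osc_{B_r}w$.

Given $x\in B_{r/2}$, minimize $w+\psi(|\cdot-x|)$ on $\overline B_{r/2}(x)$. The minimum is not attained on the boundary. At an interior minimum point other than $x$, the function $w$ would have a subjet with $1\leq|\xi|\leq L$ and with the eigenvalue $2N_1L^2$, against \eqref{f:Ne}. So the minimum is attained at $x$. It follows that $w$ is $L$-Lipschitz in $B_{r/2}$, which proves (i).

\smallskip
\emph{Step 3: an upper bound for $w$.}
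Let $\e\in(0,1]$, $x\in B_{r/8}$ and $\xi\in D^-w(x)$. Put $\phi(s)=(|\xi|+2\e)s+N_\e L^2s^2$. We claim that $w(x')\leq w(x)+\phi(|x'-x|)$ for all $x'\in B_{r/4}$.

Suppose this fails at $x'=x+\ell e$, where $|e|=1$ and $\ell>0$. The function $g(s)=w(x+se)-\phi(s)$ then satisfies $g(\ell)>g(0)$. Since $\xi\in D^-w(x)$, for small $\delta>0$ we also have $g(-\delta)>g(0)$, and $\phi'\geq\e$ on $[-\delta,\ell]$. For large $j$, the function
\[
w(x+se+z)-\phi(s)+j|z|^2,\qquad-\delta\leq s\leq\ell,\quad z\perp e,\quad|z|\leq\delta,
\]
therefore has an interior minimum point. There $w$ has a subjet $(\xi',A)$ with $\e\leq|\xi'|\leq L$ and $\langle Ae,e\rangle=2N_\e L^2$. This contradicts \eqref{f:Ne} and proves the claim.

Letting $x\to0$ and $|\xi|\to\slope(0)$, we obtain
\begin{equation}\label{f:upper}
w(x')\leq(\slope(0)+2\e)|x'|+N_\e L^2|x'|^2\qquad\text{for }x'\in B_{r/4}.
\end{equation}

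\smallskip
\emph{Step 4: conclusion.}
Note that $U\geq e^{-w/\theta}\geq1-2w^+$. If $\slope(0)=0$, then \eqref{f:upper}, with $r$ fixed and $\e$ arbitrary, gives $U(x)\geq1-o(|x|)$. Since $\gamma>1$, Lemma~\ref{l:harnack} gives $U(x)\leq1+o(|x|)$. This proves (iii).

Now let $\slope(0)\leq R$ and let $r$ be admissible. By \eqref{f:upper} with $\e=1$, we have $U\geq1-C\big((R+1)r+m(r)^2\big)$ in $B_{r/4}$. Lemma~\ref{l:harnack} yields
\[
m(r/8)\leq C\big((R+1)r+m(r)^2\big).
\]
On the other hand, $(4/5)^{10}<1/8$, so ten applications of \eqref{f:doub} give $m(r)\leq C(m(r/8)+r)$. Hence $m(r)\leq C\big((R+1)r+m(r)^2\big)$. For small $\eta$ the quadratic term can be absorbed, so $m(r)\leq C(R+1)r$.

By \eqref{f:doub}, we now have $B_{5r^*/4}\subset O$ and $m(5r^*/4)\leq C(R+1)r^*$. Since $5r^*/4$ is not admissible, $r^*\geq\eta/(C(R+1))$. This proves (ii).
\end{proof}

\subsection{Propagation of contact}

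The next lemma is a form of the Hopf--Bony propagation principle \cite{Bony}. The role of the Osgood condition in strong maximum principles is well known; see for instance \cite{Jul}.

\begin{lemma}\label{l:hopf}
Let $\omega$ be a modulus with $\int_0^1ds/\omega(s)=\infty$. Let $\Phi\colon\mathcal O\to[0,\infty]$ be lower semicontinuous on an open set $\mathcal O\subset\R^n\times\R^d$, $d\geq0$, with points $\zeta=(x,k)$. Suppose that there are $\delta,N>0$ such that
\begin{equation}\label{f:hopf}
\M^-(D^2_x\psi(\zeta))\leq N\omega(|\nabla\psi(\zeta)|)
\end{equation}
whenever $\psi\in C^2$, $\Phi-\psi$ has a finite strict local minimum at $\zeta$, and $|\nabla\psi(\zeta)|+\|D^2\psi(\zeta)\|<\delta$. If $\Phi(x_0,k_0)=0$, then $\Phi(x,k_0)=0$ for all $x$ near $x_0$.
\end{lemma}

\begin{proof}
Subtracting a quartic from $\psi$ shows that \eqref{f:hopf} holds at non-strict minima too. Let $\zeta_0=(x_0,k_0)$, let $\overline B_{3r}(\zeta_0)\subset\mathcal O$, and set $Z=\{\Phi=0\}\cap\overline B_{3r}(\zeta_0)$. Suppose that $(x_1,k_0)\notin Z$ for some $x_1\in B_r(x_0)$.

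Let $\zeta^*=(x^*,k^*)$ minimize $Q=|x-x_1|^2+j|k-k_0|^2$ on $Z$, where $j\geq1$. Since $Q(\zeta^*)<r^2$, we have $\zeta^*\in B_{2r}(\zeta_0)$, and $x^*\neq x_1$ if $j$ is large. Fix such a $j$. The function $g=Q(\zeta^*)-Q-|\cdot-\zeta^*|^2$ vanishes at $\zeta^*$ and is negative on $Z\setminus\{\zeta^*\}$. Moreover, $\nabla_xg\neq0$ on a closed ball $\mathcal B\subset B_{3r}(\zeta_0)$ centered at $\zeta^*$.

Let $\chi$ solve $\chi''=N'\omega(\chi')$, $\chi(0)=0$, $\chi'(0)=\e>0$. By the Osgood condition, $\chi'>0$ on $\R$, and $\chi\to0$ in $C^2_{\rm loc}$ as $\e\to0$. Let $\psi=\chi\circ g$. For small $\e$, the concavity of $\omega$ gives, on $\mathcal B$,
\[
\M^-(D_x^2\psi)\geq a|\nabla_xg|^2\chi''-C\chi'\geq(cN'-C)\,\omega(\chi'),\qquad\omega(|\nabla\psi|)\leq C\omega(\chi'),
\]
with $c,C>0$ independent of $N'$ and $\e$. Fix $N'$ so large that \eqref{f:hopf} fails throughout $\mathcal B$.

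On the compact set $\partial\mathcal B\cap\{g\geq0\}$, $\Phi$ has a positive lower bound, while $\psi<0$ on $\{g<0\}$. So for small $\e$ we have $\Phi-\psi>0$ on $\partial\mathcal B$. Since $\Phi-\psi$ vanishes at $\zeta^*$, it has an interior minimum, a contradiction.
\end{proof}

\begin{proposition}\label{p:prop}
Assume (H4) and (C), with $\theta=\lambda=1$ and with $u_0,u_1$ being $1$-sub-solutions. Let $y=t_0y_0+t_1y_1$ be a contact point with $u_0(y_0)^{t_0}u_1(y_1)^{t_1}=U(y)$ and $\slope(y)>0$. Then $V$ is of class $C^{1,1}$ with nonzero gradient near $y$, and
\[
u_0(y_0+h)^{t_0}\,u_1(y_1+h)^{t_1}=U(y+h)\qquad\text{for all small }h.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:contact}(i) and \eqref{f:semi}, there is a ball $B_*$ centered at $y$ in which all closed subjets $(\xi,A)$ of $w$ satisfy $0<c\leq|\xi|\leq L$ and $A\leq\kappa I$. In particular, $w-\kappa|x|^2/2$ is concave in $B_*$ (see \cite{ALL}). We shall use the following consequence of (H1), (H2) and (H4): if $\xi,\xi'$ stay in a compact subset of $\R^n\setminus\{0\}$ and $A$ stays bounded, then
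\begin{equation}\label{f:Hmod}
|H(\xi,A)-H(\xi',A)|\leq C\omega(|\xi-\xi'|).
\end{equation}

\smallskip
\emph{Step 1: $w=V$ near $y$.}
We check \eqref{f:hopf} for $\Phi=w-V$ on $B_*$, with $d=0$ and $\delta=c/2$. Near a strict local minimum point of $\Phi-\psi$, minimize $w(x)-\psi(x)-V(x')+\frac j2|x-x'|^2$. The theorem on sums gives $(\xi,A)\in\Jb^{2,-}w(x)$ and $(\xi',B)\in\Jb^{2,+}V(x')$ with
\[
\xi-\xi'=\nabla\psi(x),\qquad B+D^2\psi(x)\leq A.
\]
Thus $B\leq(\kappa+\delta)I$. Since $H(\xi',B)\geq1$, \eqref{f:ell} shows that $\|B\|\leq C$. Consequently,
\[
1\geq H(\xi,B+D^2\psi)\geq1-C\omega(|\nabla\psi|)+|\xi|^\alpha\M^-(D^2\psi).
\]
Letting $j\to\infty$ gives \eqref{f:hopf}. By Lemma~\ref{l:hopf}, after shrinking $B_*$ we have $w=V$ in $B_*$.

\smallskip
\emph{Step 2: $V$ is $C^{1,1}$ near $y$.}
The function $V=w$ is semiconcave in $B_*$. Suppose it has two distinct supergradients at a point $x$. Let $e$ be their difference and $\xi\neq0$ a point strictly between them. Then $(\xi,\kappa I-j\,e\otimes e)\in J^{2,+}V(x)$ for every $j$, which contradicts $H\geq1$ for large $j$. So $V$ is differentiable, hence $C^1$, and $c\leq|\nabla V|\leq L$.

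By \eqref{f:ell}, $V$ now satisfies $\M^-(D^2V)\leq C$ and $\M^+(D^2V)\geq-C$ in the usual viscosity sense. The nonnegative function
\[
h\mapsto V(x)+\nabla V(x)\cdot h+\tfrac\kappa2|h|^2-V(x+h)
\]
vanishes at $h=0$. By the Krylov--Safonov Harnack inequality \cite[Theorem~4.3]{CC}, it is at most $C|h|^2$, uniformly for $x$ near $y$. After shrinking $B_*$ again, $V\in C^{1,1}(B_*)$.

\smallskip
\emph{Step 3: propagation along translations.}
On $B_*\times\R^n$ consider
\[
\Phi(x,k)=t_0v_0(x+t_1k)+t_1v_1(x-t_0k)-V(x)\geq0,
\]
which vanishes at $(y,y_0-y_1)$. By Lemma~\ref{l:hopf}, it remains to check \eqref{f:hopf} for small $\delta$. Near a strict local minimum point of $\Phi-\psi$, minimize
\[
t_0v_0(x_0)+t_1v_1(x_1)-V(x')+\tfrac j2|t_0x_0+t_1x_1-x'|^2-\psi(t_0x_0+t_1x_1,\,x_0-x_1).
\]
We apply the theorem on sums with its parameter small in terms of $j$. It gives $(\xi_i,A_i)\in\Jb^{2,-}v_i(x_i)$ and $(\xi,B)\in\Jb^{2,+}V(x')$, where $\xi=\nabla V(x')$ and $|\xi_i-\xi|\leq C|\nabla\psi|$. Moreover, for $h=t_0h_0+t_1h_1$ and $\hat h=(h,h_0-h_1)$,
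\[
t_0\langle A_0h_0,h_0\rangle+t_1\langle A_1h_1,h_1\rangle\geq\langle Bh,h\rangle+\langle D^2\psi\,\hat h,\hat h\rangle-\tfrac1j\big(|h_0|^2+|h_1|^2\big).
\]
By Step 2, $B\geq-CI$. Taking $h_1=0$ or $h_0=0$ gives $A_i\geq-CI$. Since $H(\xi_i,A_i)\leq1$, it follows that $\|A_i\|\leq C$.

Now take $h_0=h_1$. By \eqref{f:Hmod}, convexity and \eqref{f:ell},
\[
1+C\omega(|\nabla\psi|)\geq H(\xi,t_0A_0+t_1A_1)\geq H(\xi,B)+|\xi|^\alpha\M^-(D_x^2\psi)-C/j.
\]
Since $H(\xi,B)\geq1$, we obtain \eqref{f:hopf} as $j\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{t:BM}--\ref{t:log}}\label{s:proofs}

We write $\rho(\Omega):=\eigen(\Omega)^{-1/(\alpha+2)}$. This functional is translation invariant, increasing and $1$-homogeneous. We use the standard rescaling: for $\rho_0,\rho_1>0$,
\begin{equation}\label{f:scale}
\frac{\Omega_t}{\rho_t}=(1-t')\frac{\Omega_0}{\rho_0}+t'\frac{\Omega_1}{\rho_1},\qquad\text{where }\rho_t=(1-t)\rho_0+t\rho_1,\quad t'=\frac{t\rho_1}{\rho_t}.
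\end{equation}

\subsection{Proof of Theorem \ref{t:BM}}

Let $\Omega_i'\Subset\Omega_i$ be smooth bounded domains, and let $\rho_i=\rho(\Omega_i')$. The eigenfunctions of $\Omega_i'/\rho_i$ are $1$-sub-solutions. By Proposition~\ref{p:conv}, their convolution with weight $t'$ is a nonzero $1$-sub-solution. By \eqref{f:scale}, it has compact support in $\Omega_t/\rho_t$. Lemma~\ref{l:max} gives $\eigen(\Omega_t/\rho_t)\leq1$, that is, $\rho(\Omega_t)\geq\rho_t$. Finally, Proposition~\ref{p:exist}(i), applied to the components of $\Omega_i$, shows that $\rho(\Omega_i)$ is the supremum of $\rho(\Omega_i')$. \qed

\subsection{Proof of Theorem \ref{t:eq}}

Suppose that $K_0,K_1$ are homothetic and $\rho(\Omega_i)=\rho(K_i)$. Then
\[
\rho(\Omega_t)\leq\rho\big((1-t)K_0+tK_1\big)=(1-t)\rho(\Omega_0)+t\rho(\Omega_1),
\]
so equality holds in \eqref{f:BM}.

Conversely, suppose that equality holds. By \eqref{f:scale} we may assume
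\[
\eigen(\Omega_0)=\eigen(\Omega_1)=\eigen(\Omega_t)=1.
\]
The set $\Omega_t$ is a bounded domain. Let $U$ be any $1$-solution in $\Omega_t$; one exists by Proposition~\ref{p:exist}(i). Let $u_i^k$ be eigenfunctions of exhausting domains $\Omega_i^k$, hypo-converging to $u_i$ as in Proposition~\ref{p:exist}(ii). Let $\ubar^k$ and $\ubar$ be the corresponding convolutions.

Suppose that $u_0(x_0)u_1(x_1)>0$. The sets $\{z:x_0+t_1z\in\Omega_0\}$ and $\{z:x_1-t_0z\in\Omega_1\}$ both have density $1$ at the origin, so they intersect. Hence $t_0x_0+t_1x_1\in\Omega_t$. This shows that $\ubar=0$ outside $\Omega_t$.

\smallskip
\emph{Step 1: a multiple of $U$ touches $\ubar$ from above.}
Set
\[
\mu_k=\max_i\eigen(\Omega_i^k),\qquad\theta_k=2-\mu_k-\tfrac1k,\qquad M_k=\max\,\ubar^k/U^{\theta_k}.
\]
For large $k$ we have $\mu_k\leq2$ and $\theta_k\in[\frac12,1)$. Also $\theta_k\to1$ and $\mu_k-\theta_k^{\alpha+1}\leq(\alpha+3)(1-\theta_k)$.

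The function $\ubar^k$ is a $\mu_k$-sub-solution with compact support in $\Omega_t$. Thus $u_0^k$, $u_1^k$ and $M_k^{1/\theta_k}U$ satisfy (C) with $O=\Omega_t$. By Lemma~\ref{l:max}, there is a contact point $y^k$ whose slope is at most $((\alpha+3)/a)^{1/(\alpha+2)}$. By Proposition~\ref{p:contact}(ii), the points $y^k$ stay in a compact subset of $\Omega_t$.

Since $\ubar^k\leq1$, the numbers $M_k$ are therefore bounded above. They are bounded away from zero because $\liminf u_i^k>0$ in $\Omega_i$. Along a subsequence, $M_k\to M\in(0,\infty)$, $y^k\to y\in\Omega_t$, and the pairs realizing $\ubar^k(y^k)$ converge. Hypo-convergence and the continuity of $U$ give $\ubar\leq MU$ in $\Omega_t$ and $\ubar(y)\geq MU(y)$.

We rename $MU$ as $U$. Then $u_0,u_1,U$ satisfy (C) with $\theta=\lambda=1$ and $O=\Omega_t$, and the set $Z$ of contact points is nonempty and relatively closed in $\Omega_t$. From now on, $r_0$ is the radius in Proposition~\ref{p:contact}(ii) for $R=0$.

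\smallskip
\emph{Step 2: some contact point has positive slope.}
Otherwise all points of $Z$ are at distance at least $r_0$ from $\partial\Omega_t$, so $Z$ is compact. Choose an open set $O'$ with $Z\subset O'\Subset\Omega_t$. For small $\e>0$, the maximum of $(\ubar+\e)/U$ on $\overline{O'}$ exceeds its maximum on $\partial O'$. But $\ubar\leq1$, so $\ubar+\e$ is a $\mu$-sub-solution with $\mu=(1+\e)^{-\alpha-1}<1$. This contradicts Lemma~\ref{l:max}.

\smallskip
\emph{Step 3: the three functions coincide on an open set.}
Let $y$ be a contact point with positive slope, realized by a pair $(y_0,y_1)$. Translating the sets and the functions, we may assume $y_0=y_1=y=0$. The set
\[
T:=\{x\in\Omega_t\ :\ u_0(x)^{t_0}u_1(x)^{t_1}=U(x)\}\subset Z
\]
is relatively closed in $\Omega_t$. By Proposition~\ref{p:prop}, $T\cap\{\slope>0\}$ is open. Let $D$ be its component containing $0$, and let $\Gamma:=\partial D\cap\Omega_t$.

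In $D$, the function $V=t_0v_0+t_1v_1$ is locally $C^{1,1}$ and $\nabla V\neq0$. The points of $\Gamma$ belong to $T$ and have slope zero. By Proposition~\ref{p:contact},
\begin{equation}\label{f:Gamma}
B_{r_0}(z)\subset\Omega_t\quad\text{and}\quad\nabla V(z)=0\qquad\text{for all }z\in\Gamma.
\end{equation}
In particular, $\Gamma$ is compact.

For nearby points $x,x'\in D$, the inequality $t_0v_0(x')+t_1v_1(x)\geq V(t_0x'+t_1x)$ gives
\[
v_0(x')-v_0(x)\geq\nabla V(x)\cdot(x'-x)-C|x'-x|^2.
\]
Exchanging $x$ and $x'$, we find that $\nabla v_0=\nabla V$ in $D$. The same holds for $v_1$. After multiplying $u_0,u_1$ by constants, without changing $\ubar$, we thus have $u_0=u_1=U$ in $D$. By upper semicontinuity, $u_i\geq U$ on $\Gamma$, and equality holds there because $\ubar\leq U$. Consequently, for all $x,x'\in D\cup\Gamma$,
\begin{equation}\label{f:tconv}
t_0x+t_1x'\in\Omega_t,\qquad V(t_0x+t_1x')\leq t_0V(x)+t_1V(x').
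\end{equation}
Since $V$ is continuous, it is locally convex in $D$.

\smallskip
\emph{Step 4: $D\cup\Gamma=\Omega_t$.}
We first note that
\begin{equation}\label{f:ray}
\nabla V(x)\cdot(p-x)\leq0\qquad\text{if }x\in D,\quad p\notin D,\quad[x,p]\subset\Omega_t.
\end{equation}
Otherwise, $V$ would be convex with derivative bounded below by a positive constant along the segment, up to its first point in $\Gamma$. This contradicts \eqref{f:Gamma}.

Next, $B_{r_0}(z)\setminus D$ is convex for every $z\in\Gamma$. Indeed, suppose that $p,p'$ belong to this set and that $x\in[p,p']\cap D$. For small $\e>0$, apply \eqref{f:ray} at $x'=x-\e\nabla V(x)$ to both $p$ and $p'$. We get $\nabla V(x')\cdot\nabla V(x)\leq0$, which is false for small $\e$.

Fix $z\in\Gamma$, and let $E$ be the component of $\R^n\setminus D$ containing $z$. Both $E$ and its complement are connected, so $\partial E$ is connected by the unicoherence of $\R^n$ \cite[\S57]{Kur}. Now $\partial E$ contains $z$ and lies in $\partial D$, which is the disjoint union of the closed sets $\Gamma$ and $\partial D\cap\partial\Omega_t$. Hence $\partial E\subset\Gamma$.

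Thus $E$ is closed, connected and locally convex. By the Tietze--Nakajima theorem \cite{Val}, it is convex. It is also compact: as $\partial E$ is bounded and $n\geq2$, an unbounded $E$ would contain the exterior of a ball, and hence all of $\R^n$.

We claim that $E$ has empty interior. Suppose that $z_0$ is an interior point. Since $\partial E$ is connected by Lipschitz curves, \eqref{f:Gamma} shows that $V$ equals a constant $c$ on $\partial E$. For $x\in\operatorname{int}E$ and $|e|=1$, let $\ell(e)$ be the distance from $x$ to $\partial E$ in the direction $e$. If $x$ is close to $\partial E$, the continuous function $t_0\ell(e)-t_1\ell(-e)$ is negative at $e=(x-z_0)/|x-z_0|$ and positive at the opposite direction. So it vanishes somewhere on the sphere, which means that $x=t_0p+t_1p'$ with $p,p'\in\partial E$. By \eqref{f:tconv}, $V(x)\leq c$.

We can therefore find a small ball $B\subset E\cap\Omega_t$, touching $\partial E$ at a point $p$, in which $U\geq U(p)$. The function $U-U(p)$ satisfies $\M^-(D^2U)\leq0$ where its gradient is nonzero, and it does not vanish identically on any ball. Theorem~\ref{t:IS} with $\delta\to0$ shows that it is positive in $B$. Hopf's lemma, whose usual barrier has nonzero gradient, now gives $\nabla U(p)\neq0$. This contradicts \eqref{f:Gamma} and proves the claim.

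Hence $B_{r_0}(z)\setminus D\subset E=\partial E\subset\Gamma$. So $D\cup\Gamma$ is open. It is also relatively closed in the connected set $\Omega_t$, and therefore equals $\Omega_t$.

\smallskip
\emph{Step 5: conclusion.}
Put $K:=\Omega_t$. By \eqref{f:tconv}, the open set $K$ satisfies $t_0K+t_1K\subset K$, so it is convex. Moreover, $V$ is convex in $K$ and
\begin{equation}\label{f:final}
u_0=u_1=U\qquad\text{in }K.
\end{equation}
If $x\in\Omega_0$, then $u_0(x)>0$, and so $t_0x+t_1K\subset K$. Iterating this inclusion gives $x\in\overline K$. Since $\Omega_0$ is open, $\Omega_0\subset K$. Likewise $\Omega_1\subset K$.

By \eqref{f:final} and Proposition~\ref{p:exist}(ii), $\Omega_i$ has density $1$ at every point of $K$. Thus $|K\setminus\Omega_i|=0$, and $K$ is the convex hull of $\Omega_i$. Finally, $\eigen(K)=1=\eigen(\Omega_i)$. Undoing the translations and dilations, we obtain the stated conditions. If $\Omega_i$ is the interior of its closure, then $\Omega_i=K_i$, since it is dense in $K_i$. \qed

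\subsection{Proof of Theorem \ref{t:sharp}}

We use the following consequence of Lemma~\ref{l:max}, applied to dilations of $\Omega$ by factors tending to $1$. If $\Omega$ is bounded and convex, and a nonzero $\lambda$-sub-solution in $\R^n$ is supported in $\overline\Omega$, then $\eigen(\Omega)\leq\lambda$. All operators below have $\alpha=0$, and we define them for $|\xi|=1$.

\smallskip
\emph{Proof of (i) for $n\geq3$.}
Write $x=(x',z)\in\R^{n-1}\times\R$ and $r=|x'|$. Set
\begin{gather*}
F(\xi,X)=-\tr X+\e\,\omega(|\xi_n|)\tr\big(\Pi(\xi)X\big),\\
\Pi(\xi)=\begin{pmatrix}(1+|\xi'|^2)I_{n-1}-\xi'\otimes\xi'&0\\0&0\end{pmatrix}.
\end{gather*}
For small $\e>0$, this operator satisfies (H1)--(H3) and \eqref{f:mod}.

Let $J(r)$ be the first Dirichlet eigenfunction of $-\Delta$ in the unit ball $B'\subset\R^{n-1}$, with eigenvalue $\lambda$ and $J(0)=1$. The function $-J'(r)/r$ has a positive lower bound on $(0,1]$. Since $J(|x'|)$ is a $\lambda$-solution in $B'\times\R$, every open subset of this cylinder has eigenvalue at least $\lambda$.

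Consider $u=J(r)g(z)$ with $g>0$, and let $f=|g'|/g$. At points where $\nabla u\neq0$, with $\xi=\nabla u/|\nabla u|$, we have
\[
F(\nabla u,D^2u)-\lambda u=-Jg''-\e\,\omega(|\xi_n|)\,g\Big(\lambda J+(n-2)|\xi'|^2\frac{|J'|}r\Big).
\]
If $|\xi_n|\geq\frac12$, we bound the parenthesis from below by $\lambda J$. If $|\xi_n|\leq\frac12$, the parenthesis has a positive lower bound, because $n\geq3$. In this case $|\xi_n|=|\xi'|fJ/|J'|\geq cfJ$ for some $c\in(0,1)$, and concavity gives $\omega(|\xi_n|)\geq cJ\omega(\min\{f,1\})$. In both cases,
\[
F(\nabla u,D^2u)-\lambda u\leq-J\big(g''+\kappa\,\omega(\min\{f,1\})\,g\big)
\]
with a constant $\kappa>0$ independent of $g$.

Since $\int_0^1ds/\omega<\infty$, the problem
\[
f'=f^2+\kappa\,\omega(\min\{f,1\}),\qquad f(0)=0,
\]
has a solution that is positive for $z>0$. It blows up at a finite point $\ell$, and $\int_0^\ell f=\infty$. The function $g(z)=\exp(-\int_0^{|z|}f)$ is of class $C^2$ on $(-\ell,\ell)$, tends to zero at $\pm\ell$, and satisfies $g''=-\kappa\,\omega(\min\{f,1\})\,g$. So $u$, extended by zero, is a $\lambda$-sub-solution in $\R^n$.

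Therefore all the cylinders $B'\times(-L,L)$ with $L\geq\ell$ have eigenvalue $\lambda$. Any two distinct ones give equality in \eqref{f:BM} and are not homothetic.

\smallskip
\emph{Proof of (i) for $n=2$.}
Let $F(\xi,X)=-(1-\sigma)X_{11}-X_{22}$ with $\sigma=\frac12|\xi_2|^\beta$. The function $S=\sin x_1$ is a $1$-solution in the strip $(0,\pi)\times\R$. As above, it suffices to find a nonzero $1$-sub-solution supported in a bounded part of the closed strip.

Let $\e=10^{-3}$ and $\nu=2\beta/(1+\beta)<1$. Let $f$ be the positive solution of $f'=f^2/2+\e f^\nu$ with $f(0)=0$, and let $\ell$ be its blow-up point. Define $g=1$ on $(-\infty,0]$, $g(s)=\exp(-\int_0^sf)$ on $(0,\ell)$, and $g=0$ on $[\ell,\infty)$. Put $f=0$ on $(-\infty,0]$, and
\[
u=S\,g(|x_2|-\e S)\ \text{ in the strip},\qquad u=0\ \text{ outside}.
\]
This function is continuous, and it is $C^2$ where it is positive. There, evaluating $f$ at $|x_2|-\e S$, we have $g''/g=f^2/2-\e f^\nu$, $|u_{x_2}|/u=f$ and $|\nabla u|/u\leq1/S+2f$. Hence, if $\nabla u\ne0$, then $\sigma\geq\frac16\min\{1,fS\}^\beta$ and
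\begin{align*}
1-\frac{F(\nabla u,D^2u)}u&=\sigma+(1-\sigma)\,\e f\Big(\frac2S-3S\Big)+\big(1+(1-\sigma)\e^2\cos^2x_1\big)\frac{g''}g\\
&\geq\sigma+\frac{\e f}S+\frac{f^2}2-3\e f-2\e f^\nu.
\end{align*}
If $f\geq1$, the last three terms have a nonnegative sum. If $f\leq1$, the weighted arithmetic--geometric mean inequality gives
\[
\sigma+\frac{\e f}S\geq\Big(\frac{(fS)^\beta}6\Big)^{\frac1{1+\beta}}\Big(\frac{\e f}S\Big)^{\frac\beta{1+\beta}}\geq\frac{\sqrt\e}6f^\nu\geq5\e f^\nu.
\]
So $u$ is a $1$-sub-solution, and all the rectangles $(0,\pi)\times(-L,L)$ with $L\geq\ell+1$ have eigenvalue $1$.

\smallskip
\emph{Proof of (ii).}
Let $F(X)=-\tr X+\min\{-X_{11},-X_{22}\}$. In the box $\prod_j(0,L_j)$, the function $\prod_j\sin(\pi x_j/L_j)$ is a positive solution vanishing on the boundary. Hence the box has eigenvalue
\[
\pi^2\Big(\sum_jL_j^{-2}+\min\{L_1^{-2},L_2^{-2}\}\Big).
\]
Take the two boxes with $(L_1,L_2)=(0.9,1.1)$ and $(L_1,L_2)=(1.1,0.9)$, all other sides being $1$. They have the same eigenvalue. Their Minkowski mean is the unit cube, whose eigenvalue is strictly larger because $0.9^{-2}+2\cdot1.1^{-2}<3$. So \eqref{f:BM} fails for $t=\frac12$. \qed

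\subsection{Proof of Theorem \ref{t:log}}

Existence follows from Proposition~\ref{p:exist}(i). We may assume $\eigen(\Omega)=1$. Fix a function $u$ as in Proposition~\ref{p:exist}(ii), and let $U$ be any $1$-solution in $\Omega$. Apply the proof of Theorem~\ref{t:eq} with $\Omega_0=\Omega_1=\Omega_t=\Omega$ and $u_0=u_1=u$.

Step 5 of that proof shows that $U$ is log-concave. It also gives points $y_0,y$ and a constant $c>0$ such that $\Omega-y_0\subset\Omega-y$ and $U(y+\cdot)=c\,u(y_0+\cdot)$ in $\Omega-y$. A bounded set contains no nontrivial translate of itself, so $y_0=y$ and $U=cu$ in $\Omega$. Since $u$ does not depend on $U$, this proves uniqueness.

Finally, a convex set does not have density $1$ at its boundary points, so $u=0$ on $\partial\Omega$. As $u$ is upper semicontinuous, $U$ tends to zero at the boundary. \qed

\end{document}
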